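\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Back-reaction in the tunneling approach to the Hawking radiation: the time factor and the exact flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a fixed Schwarzschild background the temporal part of a particle's action cancels the imaginary part of the radial one. We study what happens when the back-reaction is included exactly, for a self-gravitating shell. The cancellation fails by $\pm2\pi E^2$ if a single clock is used, and is exact if every layer of the shell has its own clock. It does not, however, forbid the emission. We quantize the shell and obtain an exact law for its flux, with no WKB approximation and for a general potential. The positive-frequency wave functions are analytic on the horizon, and the ratio of the outgoing fluxes on its two sides is $e^{-\Delta S}$, where $\Delta S$ is the entropy lost by the hole. For shell energies up to a small fixed fraction of the mass of a large hole of entropy $S$, the relative error is at most $e^{-S/3}$. For a massless shell the ratio is found in closed form at all energies.
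\end{abstract}

\section{Introduction}

Whether the Hawking radiation \cite{Haw} can be read from a pole of the action at the horizon has long been disputed. Pizzi \cite{Piz}, following a remark of Belinski, showed that on a fixed background the pole of the radial action $W$ is cancelled by that of the term $-Et$. He concluded that there is no tunneling, and left open the case with back-reaction. Belinski \cite{Bel} extended the argument to tunneling regions of finite size, still for a test particle. The opposite view is defended in Refs.~\cite{DiC,VAD}. We answer the open question for the standard model of the back-reaction, a spherical shell coupled to Einstein's equations. We find that the cancellation survives, and that the emission takes place nevertheless.

Without back-reaction, the Hawking factor has been derived to all orders in $\hbar$ \cite{Yal}, from the two-point function \cite{MP}, and from the worldline path integral \cite{IR}. With back-reaction it becomes $e^{-\Delta S}$. This is known in the WKB or saddle-point approximation \cite{KW,KVK,PW,MaP,Men,BLS}, and it is still used in that form \cite{Agu}. The work closest to ours is by Berezin, Boyarsky and Neronov. They found that the quantum shell obeys a finite-difference equation \cite{BBN1}. They then obtained $e^{-\Delta S}$ for a massless shell by continuing a quasi-classical solution around the horizons, where that solution breaks down \cite{BBN2}. Exact amplitudes are known in the two-dimensional Jackiw--Teitelboim model, thanks to its special symmetry \cite{MTV}. We know of no exact flux law, and of no bound on the corrections to $e^{-\Delta S}$, for the Schwarzschild black hole.

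Our new results are the cancellation with back-reaction, Eqn.~(\ref{layers}), the exact flux law, Eqn.~(\ref{law}), and the bound (\ref{main}). The last shows that, in the quantization used here, $e^{-\Delta S}$ has no correction at any order of perturbation theory. The existence of the solutions and the bound are proved in Appendix 1, and the massless case is solved in Appendix 2.

\subsection{The self-gravitating shell; the invariant action}

We set $G=c=\hbar=1$. A dust shell of rest mass $m$ separates two Schwarzschild regions,
\begin{equation}
ds^2=f_\pm dv_\pm^2-2\,dv_\pm dr-r^2d\Omega^2,\qquad f_\pm=1-\frac{2M_\pm}{r}.
\end{equation}
The inner mass is $M_->0$ and the outer mass is $M_+=M_-+E$, with $E>0$. We use the notation
\[
x=\pi r^2,\qquad n_\pm=r-2M_\pm,\qquad S_\pm=4\pi M_\pm^2,\qquad \Delta S=S_+-S_- ,
\]
so the two horizons lie at $x=S_\pm$. The known reduced action \cite{FMP,KW,BBN1}, written with the advanced times $v_\pm$, is
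\begin{gather}
I=\int\left(p\,dx-M_+dv_++M_-dv_--\lambda\,C\,d\tau\right),\label{act}\\
C=n_+(y-1)+n_-(y^{-1}-1)+\frac{m^2}{r},\qquad y=e^{2\pi p}.\label{C}
\end{gather}
The constraint $C=0$ is Eqn.~(51) of Ref.~\cite{BBN1} after the momentum shift that accompanies $t_\pm\to v_\pm$. This shift removes the square roots $\sqrt{f_\pm}$ present there.

The action can be checked directly. Varying $M_\pm$ and $p$, and choosing $\lambda=r/2m$, gives
\begin{equation}\label{eom}
\dot v_+=\frac{r(y-1)}{m},\qquad \dot v_-=\frac{r(1-y^{-1})}{m},\qquad \dot r=\frac{n_+y-n_-y^{-1}}{2m}.
\end{equation}
Together with $C=0$ these imply $f_\pm\dot v_\pm^2-2\dot v_\pm\dot r=1$, so $\tau$ is the proper time on both sides. The quantities $\beta_\pm=f_\pm\dot v_\pm-\dot r$ then satisfy
\begin{equation}\label{isr}
\beta_\pm^2=\dot r^2+f_\pm,\qquad \beta_--\beta_+=\frac mr,
\end{equation}
which is Israel's junction condition \cite{Isr}. It follows that $\beta_\pm=E/m\mp m/2r$ and
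\begin{equation}\label{inv}
-m\int d\tau=\mp\, m\int\left(\frac{E^2}{m^2}-1+\frac{M_++M_-}{r}+\frac{m^2}{4r^2}\right)^{-1/2}dr .
\end{equation}
For $E\ge m$ the integrand is real and regular at every $r>0$, including both horizons and the interval between them. By the trace of Einstein's equations, the Einstein--Hilbert volume term adds only $\frac m2\int d\tau$. So the invariant action has no pole with back-reaction either.

\section{H-J method; the time factor with back-reaction}

Take an outgoing shell with $E\ge m>0$ and $m<4M_-$. For $r>m/2$ we have $\beta_\pm>0$, and from (\ref{eom}) and (\ref{isr})
\begin{equation}
\dot v_\pm=\frac1{\beta_\pm-\dot r}=\frac{\beta_\pm+\dot r}{f_\pm},\qquad
p=\frac1{2\pi}\ln\frac{\dot v_+}{\dot v_-}=\frac1{2\pi}\ln\frac{n_-(\beta_++\dot r)}{n_+(\beta_-+\dot r)} .
\end{equation}
We integrate just above the real axis, from a radius in $(m/2,2M_-)$ to one beyond $2M_+$. Then $\im p=-1/2$ for $S_-<x<S_+$, and $\im p=0$ elsewhere. Also, $dv_\pm/dr$ has residue $4M_\pm$ at $r=2M_\pm$. Hence $W=\int p\,dx$ and the two times acquire
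\begin{equation}\label{imW}
\im W=-\tfrac12\Delta S,\qquad \im\Delta v_\pm=-4\pi M_\pm .
\end{equation}
The first formula is the known one \cite{KVK,PW,Men}. If we add the time factor as in Ref.~\cite{Piz}, we get
\begin{equation}
\im(W-E\Delta v_\pm)=\pm2\pi E^2 .
\end{equation}
Keeping both time terms of (\ref{act}) gives $+\Delta S/2$ instead. The remainder thus depends on the choice of clock, and the clocks $v_\pm$ are singular where this shell crosses the horizons.

The cancellation is recovered by treating the time term as Parikh and Wilczek \cite{PW} treat the radial one, that is, by integrating over the intermediate masses. For $M_-\le M\le M_+$ put
\[
\beta_M=\sqrt{\dot r^2+1-2M/r},\qquad dv_M=\frac{d\tau}{\beta_M-\dot r}.
\]
Here $v_M$ is the advanced time along the same curve $r(\tau)$ in the geometry of mass $M$. Since $\partial_M\beta_M=-1/(r\beta_M)$, we have for $r>2M_+$
\[
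p\,dx=d\tau\int_{M_-}^{M_+}\frac{\dot r\,dM}{\beta_M(\beta_M-\dot r)},\qquad
\int_{M_-}^{M_+}\frac{dM}{\beta_M}=r(\beta_--\beta_+)=m .
\]
Therefore
\begin{equation}\label{layers}
p\,dx-\int_{M_-}^{M_+}dM\,dv_M=-m\,d\tau ,
\end{equation}
and by analytic continuation this holds along the whole path. The right side is the real form (\ref{inv}), so the cancellation is exact for any $E/M_+$. For $E\ll M_+$ we recover the identity of Ref.~\cite{Piz}.

It does not follow that nothing is emitted. The Hamilton--Jacobi relation $\Delta v_+=\partial W/\partial E$ gives
\[
\im(W-E\Delta v_+)=(1-E\,\partial_E)\im W .
\]
On a fixed background the cancellation therefore says only that $\im W$ is proportional to $E$. The same is true of a parabolic barrier in ordinary quantum mechanics, with $E$ measured from the top, and there the tunneling is not in doubt. To decide the matter we must solve the wave equation.

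\section{Beyond the H-J method; the exact wave equation}

Put $p=-i\,d/dx$, so that $e^{\pm2\pi p}\psi(x)=\psi(x\mp2\pi i)$. We order (\ref{C}) symmetrically as
\[
\hat C=4\sinh(\pi p)\,n_+\sinh(\pi p)-2E\,(1-e^{-2\pi p})+U,\qquad U=m^2/r .
\]
Let $z$ be the complex extension of $x$, and let $r=\sqrt{z/\pi}$ be the principal branch. Then $\hat C\psi=0$ reads
\begin{equation}\label{W}
n_+(z-i\pi)\,\psi(z-2\pi i)+n_-(z+i\pi)\,\psi(z+2\pi i)=V(z)\,\psi(z),
\end{equation}
where
\[
V(z)=n_+(z-i\pi)+n_-(z+i\pi)-U(z).
\]
For small $p$ we have $2\pi p=-ir^{-1}\partial_r$, and (\ref{W}) becomes
\[
-\partial_r(f\partial_r\psi)+2iE\,\partial_r\psi+rU\psi=0 .
\]
This is the radial Klein--Gordon equation for $e^{-iEv}\psi$, with potential $rU$.

From now on $U$ is any function that is analytic in
\[
\mathcal D=\{\re z>0\}\cup\{\im z>\pi\},
\]
is real for $z>0$, and satisfies $U/r\to0$ as $z\to\infty$ in $\mathcal D$. Then $V$ is also real for $z>0$. Besides dust, this allows a mass depending on the radius and the Regge--Wheeler terms. It also covers the Weyl ordering of (\ref{C}), which adds $r(z-i\pi)+r(z+i\pi)-2r(z)$ to $U$.

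By (\ref{eom}), the shell is future-directed exactly when $p>0$, and superpositions of such waves $e^{ipz}$ are analytic in the upper half-plane. This is the positive-frequency condition of Damour and Ruffini \cite{DR}. We call a solution \emph{admissible} if it is analytic and $O(e^{|z|/4})$ in some half-plane $\im z>a$. The growth bound serves to exclude the periodic factors $e^{\pm z},e^{\pm2z},\dots$, by which any solution of (\ref{W}) could be multiplied.

Solving (\ref{W}) for $\psi(z-2\pi i)$ continues an admissible solution downwards. The coefficients of this recursion are bounded at infinity, and $n_+$ vanishes only at $S_+$. So $\psi$ is analytic for $\im z>-\pi$. It is meromorphic for $\re z>0$, with at most simple poles at
\[
z=S_+-i\pi-2\pi ij,\qquad j=0,1,2,\dots
\]
The bound $O(e^{|z|/4})$ persists for $\im z\ge0$, and for $\re z\to+\infty$ in every horizontal strip. In particular, \emph{the exact wave function has no singularity on either horizon}.

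The potential drops out of the Casoratian of two admissible solutions,
\[
K(z)=\psi_1(z-i\pi)\psi_2(z+i\pi)-\psi_1(z+i\pi)\psi_2(z-i\pi).
\]
Indeed, (\ref{W}) gives $n_+(z-i\pi)K(z-i\pi)=n_-(z+i\pi)K(z+i\pi)$. Thus $k=n_-K$ obeys
\begin{equation}\label{k}
k(z)=e^{\ell(z)}k(z+2\pi i),\qquad \ell=\ln(n_-/n_+),
\end{equation}
where we take the branch of $\ell$ that vanishes at infinity. A solution without zeros in $\im z>0$ is
\begin{equation}\label{k0}
k_0(z)=\exp\sum_{j=0}^\infty\left[\ell(z+2\pi ij)-\ell(i\pi+2\pi ij)\right].
\end{equation}
For $\im z\ge1$ we have $\ell'(z)=O(|z|^{-3/2})$. So the series converges, and $\ln k_0=O(|z|^{1/2})$ there.

The quotient $k/k_0$ has period $2\pi i$, and hence is entire. In a period strip it is $O(e^{2|z|/3})$, so its Fourier series in $e^z$ reduces to a constant:
\begin{equation}\label{K}
K=\text{const}\cdot k_0/n_- .
\end{equation}
In Appendix 1 we construct two admissible solutions with $K\ne0$. By Cramer's rule, any third one is a combination of them whose coefficients are ratios of Casoratians. These ratios are constant by (\ref{K}). So the admissible solutions form a space of dimension two.

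\section{The flux through the horizon; the Parikh--Wilczek factor}

Let $\psi_1,\psi_2$ be a basis, and write $\psi^*(z)=\overline{\psi(\bar z)}$. For $\re z>0$ define the flux matrix
\begin{equation}\label{J}
J_{ab}(z)=n_+(z)\,\psi_a(z-i\pi)\,\psi_b^*(z+i\pi)-n_-(z)\,\psi_a(z+i\pi)\,\psi_b^*(z-i\pi).
\end{equation}
For small $p$ and real $z$, a diagonal entry becomes the Klein--Gordon flux $2[f\im(\bar\psi\,\partial_r\psi)-E|\psi|^2]$.

Multiply (\ref{W}) for $\psi_a$ by $\psi_b^*(z)$. Multiply the conjugate equation for $\psi_b^*$ by $\psi_a(z)$, and subtract. Since $V^*=V$, we find
\[
J(z-i\pi)=J(z+i\pi).
\]
This is the conservation law of the flux. It states that the Hermitian matrix
\[
\frac1{2\pi i}\int_{x-i\pi}^{x+i\pi}J(z)\,dz
\]
does not depend on $x$, except where the segment crosses a pole. The only possible pole of $J$ with $|\im z|\le\pi$ is a simple one at $S_+$. We denote the two values of this matrix by $J^<$ for $x<S_+$ and by $J^>$ for $x>S_+$. The growth bound excludes the Fourier modes $e^z,e^{2z},\dots$ at large $\re z$, so $J(z)\to J^>$ as $\re z\to+\infty$.

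\subsection{The exact law}

Taking the determinant of (\ref{J}) and using (\ref{K}),
\begin{equation}\label{det}
\det J=-n_+n_-KK^*=-|\text{const}|^2\,e^{-\ell}\,k_0k_0^* .
\end{equation}
To evaluate this we write $\ell$ as the Cauchy integral of its jump across the real axis,
\[
\ell(z)=\int_{-\infty}^{S_+}\frac{\xi(s)\,ds}{z-s}.
\]
Here $\xi=0$ on $(0,S_-)$, $\xi=1$ on $(S_-,S_+)$, and for $t>0$
\[
\xi(-t)=\frac1\pi\left(\arctan\sqrt{t/S_-}-\arctan\sqrt{t/S_+}\right)\in\left(0,\tfrac12\right).
\]
Insert this into (\ref{k0}), with real $z>S_+$. The sum and the integral can be exchanged because $\int\xi(s)\,ds/(1+|s|)<\infty$. In $e^{-\ell}k_0k_0^*$ the two series combine into a symmetric sum over all integers $j$. Using $\sum_j(w+2\pi ij)^{-1}=\frac12\coth(w/2)$, we get
\[
\ln\left(e^{-\ell}k_0k_0^*\right)=\int\xi(s)\left[\frac1{e^{z-s}-1}+\frac1{1+e^{-s}}\right]ds .
\]
The second term gives a finite constant. In the first, the integral over $(S_-,S_+)$ is elementary. By analytic continuation, for all $\re z>0$,
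\begin{equation}\label{law}
\boxed{\ \det J(z)=-A\;\frac{e^z-e^{S_-}}{e^z-e^{S_+}}\;e^{h(z)},\qquad
h(z)=\int_0^\infty\frac{\xi(-t)\,dt}{e^{z+t}-1}\ }
\end{equation}
where $A=-\det J^>$ is a positive constant. For real $x>0$,
\begin{equation}\label{h}
1\le e^{h(x)}\le(1-e^{-x})^{-1/2}.
\end{equation}
The law (\ref{law}) holds for all masses $0<M_-<M_+$, and $U$ enters it only through the normalization $A$. Its middle factor tends to $1$ outside the horizons and to $e^{-\Delta S}$ inside them, within a few Planck areas. The function $h$ comes from the branch point $r=0$, and is exponentially small away from it.

\subsection{The outgoing wave}

Let $\rho_a$ be the residue of $\psi_a$ at $S_+-i\pi$, and choose the basis so that $\rho_1=0$. Then $\psi_1$ has no poles at all for $\re z>0$. Only the entry $J_{22}$ has a pole at $S_+$, and by the residue theorem
\[
J^>-J^<=\begin{pmatrix}0&0\\0&R\end{pmatrix},\qquad R=\frac{|\rho_2|^2}{4\pi M_+}.
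\]
Define $\Gamma=\det J^</\det J^>$, which does not depend on the basis. The last formula, and the residue of (\ref{law}) at $S_+$, give respectively
\begin{equation}\label{two}
J^>_{11}R=-A\,(1-\Gamma),\qquad J_{11}(S_+)\,R=-A\,(1-e^{-\Delta S})\,e^{h(S_+)} .
\end{equation}
In particular $R>0$, and we have the exact formula
\begin{equation}\label{Gam}
1-\Gamma=(1-e^{-\Delta S})\,e^{h(S_+)}\,\frac{J^>_{11}}{J_{11}(S_+)} .
\end{equation}

Suppose that $\Gamma<1$. Then $J_{11}^>=J_{11}^<<0$, so $\psi_1$ is the ingoing wave and crosses the horizon with unchanged flux. Up to a factor, there is a unique $\psi_2$ with $J^>_{12}=J^<_{12}=0$. It has $J_{22}^>=-A/J_{11}^>>0$, so it is the outgoing wave, and
\[
\Gamma=J^<_{22}/J^>_{22}.
\]
Thus $\Gamma$ is the ratio of the fluxes of the outgoing wave inside and outside the horizon. The last factor of (\ref{Gam}) is estimated in Appendix 1, with the following result.

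\medskip\noindent\textbf{Theorem.} \emph{There are absolute constants $c>0$ and $S_0$ with the following property. Suppose that $S_+\ge S_0$, that $0<E\le cM_+$, and that $|U|\le c|r|$ at all points of $\mathcal D$ with $|z|\ge S_+/2$. Then}
\begin{equation}\label{main}
\left|\,\Gamma\,e^{\Delta S}-1\right|\le e^{-S_+/3},\qquad \Delta S=8\pi M_+E-4\pi E^2 .
\end{equation}

\noindent For dust, the condition on $U$ holds whenever $m\le E\le cM_+$. The bound gives $\Gamma<1$ as soon as $\Delta S>e^{-S_+/3}$. A typical Hawking quantum has $\Delta S\sim1$ and $E/M_+\sim1/S_+$, so the Theorem also covers energies far above the thermal ones.

In the usual reading \cite{DR,KVK}, $\Gamma$ is the ratio of the squared Bogoliubov coefficients. The mean number of quanta, before the grey-body factor, is then $\Gamma/(1-\Gamma)$. For $M_+\to\infty$ at fixed $M_+E$, Eqn.~(\ref{main}) gives Hawking's value $\Gamma=e^{-8\pi M_+E}$.

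\section{Conclusions}

The absence of a pole on the horizon, found in Ref.~\cite{Piz} for a test particle, persists when the back-reaction is exact. It holds for the invariant action, by (\ref{inv}) and (\ref{layers}), and also for the quantum wave function. The inference that there is no emission does not hold. The same wave function has an outgoing flux whose inside-to-outside ratio is $e^{-\Delta S}$, up to terms exponentially small in the entropy. The Parikh--Wilczek factor is therefore more accurate than its semi-classical derivation suggests. It has no power corrections in $1/S_+$ or $E/M_+$, whatever the rest mass or the potential within the stated range.

These statements are proved for one spherical shell, quantized by (\ref{W}) with the positive-frequency condition. Classically equivalent forms of the constraint can lead to different quantum theories \cite{BBN1}, and we have covered only the ambiguities that can be absorbed in $U$. The reading of $\Gamma$ as a particle number is the standard one and is not derived here. Non-spherical gravitational modes and the interaction between several emitted shells remain to be treated.

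\section*{Appendix 1: Existence of the solutions and the error bound}

\paragraph{Existence.} Fix $\delta=1/2500$ and $\varepsilon=30\delta$, and put
\[
q(z)=\frac{n_-(z+i\pi)}{n_+(z-i\pi)},\qquad u(z)=\frac{U(z)}{n_+(z-i\pi)} .
\]
For the column vector $Y(z)=\big(\psi(z),\,[\psi(z)-\psi(z+2\pi i)]/\delta\big)^T$, Eqn.~(\ref{W}) is equivalent to
\begin{equation}\label{sys}
Y(z-2\pi i)=(1+B(z))\,Y(z),\qquad B=\begin{pmatrix}-u&\delta q\\-u/\delta&q-1\end{pmatrix}.
\end{equation}
Note that $\det(1+B)=q$. For a matrix $Y$ whose columns come from $\psi_1$ and $\psi_2$, we have $K(z+i\pi)=-\delta\det Y(z)$.

Since $q\to1$ and $u\to0$ at infinity, there is a half-plane $H=\{\im z>a\}$, with $a>\pi$, on which
\begin{equation}\label{small}
|q-1|\le\delta,\qquad|u|\le\delta^2 .
\end{equation}
These inequalities imply $|B|\le3\delta$ in the maximum row-sum norm.

Fix $z_0\in H$. Consider the Banach space of analytic matrices on $H$ with the norm $\|F\|=\sup_H|F(z)|e^{-\varepsilon|z-z_0|}$. We use N\"orlund's summation formula \cite{Nor}:
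\[
TF(z)=-\frac1{2\pi i}\int_{-\infty}^\infty\frac{P(z+i\pi+t)}{4\cosh^2(t/2)}\,dt,\qquad P(z)=\int_{z_0}^zF(w)\,dw .
\]
Integrating around the strip $|\im t|<\pi$ gives, for $\im z>a+2\pi$,
\[
TF(z-2\pi i)-TF(z)=\frac1{2\pi i}\oint\frac{P(z+t)}{4\sinh^2(t/2)}\,dt=F(z).
\]
Integration along a straight line gives $\|P\|\le\|F\|/\varepsilon$. Since $4\cosh^2(t/2)\ge e^{|t|}$,
\[
\|T\|\le\frac{e^{\varepsilon\pi}}{\pi\varepsilon(1-\varepsilon)}\le\frac1\varepsilon .
\]
So the map $Y\mapsto1+T(BY)$ is a contraction with constant $1/10$. Its fixed point solves (\ref{sys}) and satisfies $\|Y-1\|\le1/9$. Hence
\begin{equation}\label{Y}
|Y(z)|\le\tfrac{10}9\,e^{\varepsilon|z-z_0|}\quad\text{on }H,\qquad|\det Y(z_0)|\ge\tfrac12 .
\end{equation}
The first row of $Y$ consists of two admissible solutions with $K\ne0$.

\paragraph{Proof of the Theorem.} Write $S=S_+$ and take $c=\delta^2/20$. Below, $S$ is assumed larger than an absolute constant. Let $\Omega$ be the union of the half-plane $\im z\ge S$ with the two rays $\re z=S/2$ and $\re z=2S$, $\im z\ge0$.

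On $\Omega$ we have $|z|\ge S/2$ and $|z-S|\ge(|z|+S)/5$. Therefore
\[
|n_+(z)|=\frac{|z-S|}{\sqrt\pi\,|\sqrt z+\sqrt S|}\ge\frac{|r|+2M_+}{10}.
\]
The shifts $z\to z\pm i\pi$ change $r$ by $O(S^{-1/2})$. It follows that $|u|\le20c$ and $|q-1|\le20c+O(1/S)$, so (\ref{small}) holds on $\Omega$. We apply the construction above with $a=S$ and $z_0=S/2+ib$, where $b$ is the odd multiple of $\pi$ in $(S,S+2\pi]$.

Consider a point with $\re z=S/2$ or $2S$, and $|\im z|\le2\pi$. It is reached by at most $S/2\pi+2$ steps of (\ref{sys}), all with $B$ evaluated in $\Omega$, from a point of $H$ within distance $2S$ of $z_0$. Each step costs a factor of at most $1+3\delta$. By (\ref{Y}), $|\psi_a|\le e^{61\delta S}$ at such points. Since $n_\pm=O(\sqrt S)$ there and $J$ is periodic, the operator norm of $J$ is at most
\[
\Lambda=e^{123\delta S}
\]
on both lines $\re z=S/2$ and $\re z=2S$.

Next we descend from $z_0$ to $S/2-i\pi$. Each step multiplies $\det Y$ by $q$, with $|q|\ge1-\delta$, so $|K(S/2)|\ge e^{-\delta S}$. We also have $S/2<S_-$ and $n_+n_-\ge1$ at $z=S/2$. Then (\ref{det}), (\ref{law}) and (\ref{h}) give
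\[
e^{-2\delta S}\le-\det J(S/2)\le2A,\qquad\text{so}\qquad A\ge e^{-3\delta S}.
\]

A unitary change of basis achieves $\rho_1=0$ without changing $\Lambda$ or $A$. In this basis $R=J^>_{22}-J^<_{22}\le2\Lambda$. The entry $J_{11}$ is an analytic function of $w=e^{-z}$ in the unit disc, with value $J_{11}^>$ at $w=0$. Schwarz's lemma in the disc $|w|\le e^{-S/2}$ gives
\[
|J_{11}(S)-J^>_{11}|\le2\Lambda e^{-S/2}.
\]
Subtracting the two equations (\ref{two}), we obtain
\[
\left|1-\Gamma-(1-e^{-\Delta S})e^{h(S)}\right|\le\frac{4\Lambda^2e^{-S/2}}{A}\le4e^{-2S/5}.
\]
By (\ref{h}), $0\le e^{h(S)}-1\le e^{-S}$. Since $\Delta S\le2cS$, we conclude that
\[
|\Gamma e^{\Delta S}-1|\le e^{2cS}\left(4e^{-2S/5}+e^{-S}\right)\le e^{-S/3},
\]
which is (\ref{main}).

\section*{Appendix 2: The massless shell}

For $U=0$, Eqn.~(\ref{W}) is solved by
\[
\psi_1=1,\qquad\psi_2(z)=k_0(z+i\pi).
\]
To check the second solution, note that (\ref{k}) and $n_--n_+=2E$ give
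\[
n_+(z-i\pi)\left[\psi_2(z-2\pi i)-\psi_2(z)\right]=2E\,\psi_2(z)=n_-(z+i\pi)\left[\psi_2(z)-\psi_2(z+2\pi i)\right].
\]
Both solutions are admissible. From (\ref{J}) and (\ref{k}) we find $J_{11}=-2E$ and $J_{12}=J_{21}=0$ identically. So $\psi_2$ is the outgoing wave, and its flux is $J_{22}=-\det J/2E$, given at every point by (\ref{law}). The last factor in (\ref{Gam}) equals one, and
\begin{equation}
\Gamma=e^{-\Delta S}-\left(1-e^{-\Delta S}\right)\left(e^{h(S_+)}-1\right)
\end{equation}
for all $0<E<M_+$. If $S_+\ge1$, Eqn.~(\ref{h}) gives $e^{h(S_+)}-1\le e^{-S_+}$, and therefore
\begin{equation}
0<1-\Gamma e^{\Delta S}\le e^{-S_-}.
\end{equation}
The correction to the Parikh--Wilczek factor is thus non-zero and negative. It is exponentially small in the entropy of the \emph{remaining} black hole, even when the shell carries away most of the mass.

\end{document}
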